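\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\HH}{\mathbb{H}^3}
\DeclareMathOperator{\Int}{int}

\title{A short proof that quasigeodesic flows have closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frankel proved that every quasigeodesic flow on a closed hyperbolic $3$-manifold has a closed orbit. We give a proof of about two pages, starting from the basic properties of the flow space. It consists of a winding number argument, a compactness argument and Brouwer's translation theorem. It uses no universal circle and no decomposition theory.
\end{abstract}

\maketitle

\section{Introduction}

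A \emph{flow} is a continuous action of $\R$. For $k\ge1$, a path $\gamma$ in $\HH$ is a \emph{$k$-quasigeodesic} if
\[
|s-t|/k-k\le d(\gamma(s),\gamma(t))\le k|s-t|+k\qquad\text{for all } s,t.
\]
A flow on a closed hyperbolic $3$-manifold lifts to a flow $\phi$ on $\HH$, whose orbits we call \emph{flowlines}. The flow is \emph{quasigeodesic} if each flowline can be reparametrized as a $k$-quasigeodesic $\R\to\HH$, where $k$ may depend on the flowline. The following theorem was conjectured by Calegari.

\begin{theorem}[Frankel \cite{Fr18}]
Every quasigeodesic flow on a closed hyperbolic $3$-manifold has a closed orbit.
\end{theorem}

\subsection*{Previous work}
Calegari \cite{Ca} showed that the space $P$ of flowlines is a plane with continuous endpoint maps $e^\pm$ to the sphere at infinity. He then constructed a universal circle. Frankel compactified $P$ by this circle \cite{Fr13} and extended $e^\pm$ to the compactification \cite{Fr15}, generalizing the Cannon--Thurston theorem. His proof of the Theorem \cite{Fr18} rests on these results. It develops the separation and linking theory of two upper semicontinuous decompositions of the compactified plane, and then proves a closing lemma for recurrent linked points.

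Frankel and Landry \cite{FL} have since built on this theory to show that the flow, restricted to a closed invariant set, is orbit semiconjugate to a pseudo-Anosov flow. In the special case where $e^+(P)$ and $e^-(P)$ are disjoint, these sets form a zipper in the sense of Calegari and Loukidou \cite{CL}. Kim \cite{Kim} obtains group elements with fixed points in a zipper from Levitt's version \cite{Le} of Rips's theorem on free actions on real trees. For general quasigeodesic flows, the simplest earlier proof I know of is the original one.

\subsection*{What is new}
The contribution of this paper is a direct proof of the Theorem in full generality. For $p,q\in P$ we consider the set $S(p,q)$ of values that $e^+$ takes on \emph{every} path from $p$ to $q$. If there is no closed orbit, winding numbers show that $S(p,q)$ is uncountable whenever $e^+(p)\neq e^+(q)$ (Lemma~\ref{winding}). When we magnify $S(p,q)$ by deck transformations, exactly the same picture appears at infinitely many scales. So a deck transformation maps a piece of $S(p,q)$ into itself (Lemma~\ref{closing}), and this produces a closed orbit.

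These two lemmas replace the universal circle, the compactification, the extension of $e^\pm$, the separation and linking theory, and the closing lemma. No theory of actions on trees is used. Section~\ref{many} shows that the same argument gives infinitely many closed orbits. We do not reprove the finer results of \cite{Fr18} on the homotopy classes of almost closed orbits or on the universal circle.

Lemma~\ref{brouwer} is an observation of Frankel \cite[\S3.3]{Fr13}, whose short proof we repeat. The set $S(p,q)$ is modelled on the arc between two points of a zipper \cite{CL}. The proof of Lemma~\ref{winding} follows Eilenberg's method of studying plane sets through branches of the argument \cite{Ei}.

\section{Standard facts}\label{facts}

After passing to the orientation cover, the manifold is $M=\HH/\Gamma$, where $\Gamma$ is a torsion-free cocompact lattice in $\mathrm{PSL}_2(\C)$. The sphere at infinity is $\Ch=\C\cup\{\infty\}$. We use two facts about $\Gamma$.

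\begin{itemize}
\item[(G1)] Every $\Gamma$-orbit in $\Ch$ is dense. Every $h\in\Gamma\setminus\{1\}$ has exactly two fixed points $h^+,h^-\in\Ch$, and $h^jz\to h^+$ as $j\to+\infty$ for all $z\ne h^-$.
\item[(G2)] Every $b\in\Ch$ is a conical limit point: there are $g_n\in\Gamma$ and distinct $a,c\in\Ch$ such that $g_nb\to c$, while $g_n\to a$ uniformly on compact subsets of $\Ch\setminus\{b\}$.
\end{itemize}
To see (G2), choose coordinates with $b=0$. By cocompactness there are $g_n\in\Gamma$ of the form $g_n(z)=m_n(nz)$, with the $m_n$ in a compact subset of $\mathrm{PSL}_2(\C)$. Pass to a subsequence with $m_n\to m$, and put $c=m(0)$ and $a=m(\infty)$.

Let $\mathcal F\subset\Ch$ be the set of fixed points of nontrivial elements of $\Gamma$. It is countable and $\Gamma$-invariant, and it is dense by (G1).

Let $P$ be the space of flowlines with the quotient topology. The group $\Gamma$ acts on $P$ by homeomorphisms. Each $x\in P$ has distinct forward and backward endpoints $e^+(x),e^-(x)\in\Ch$. We use two facts about the flow.

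\begin{itemize}
\item[(F1)] $P$ is homeomorphic to $\R^2$.
\item[(F2)] The map $e=(e^+,e^-)\colon P\to\{(z,w)\in\Ch\times\Ch: z\ne w\}$ is continuous, $\Gamma$-equivariant and proper.
\end{itemize}
These facts are also the starting point of Frankel's proof. They follow from Calegari's observation that the quasigeodesic constants are uniform \cite[Lemma~3.10, Theorem~3.12, Lemma~4.3]{Ca}, together with the Morse lemma. Since \cite{Ca} treats $C^1$ flows, we verify them for continuous flows in the appendix.

Finally, we use Brouwer's translation theorem \cite{Br,Fk} in the following form.

\begin{itemize}
\item[(B)] An orientation-preserving homeomorphism of $\R^2$ with a relatively compact forward orbit has a fixed point.
\end{itemize}

\section{The proof}

\begin{lemma}\label{brouwer}
If $h\in\Gamma\setminus\{1\}$ fixes a point of $e^+(P)$, then $h^2$ preserves a flowline, and this flowline projects to a closed orbit.
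\end{lemma}

\begin{proof}
Replacing $h$ by $h^{-1}$ if necessary, we have $e^+(x)=h^-$ for some $x\in P$. Then $e^-(x)\ne h^-$, so $e(h^jx)\to(h^-,h^+)$ as $j\to+\infty$. Since $e$ is proper, the forward $h$-orbit of $x$ is relatively compact. By (B), $h^2$ fixes a point of $P$. For $y$ on the corresponding flowline we have $h^2y=\phi_t(y)$ for some $t$, and $t\ne0$ because $\Gamma$ acts freely on $\HH$.
\end{proof}

It therefore suffices to show that $e^+(P)$ meets $\mathcal F$. For $p,q\in P$ define
\[
S(p,q)=\bigcap_\alpha e^+(\alpha),
\]
where $\alpha$ ranges over all paths in $P$ from $p$ to $q$, and $e^+(\alpha)$ denotes the image of $e^+\circ\alpha$. This is a compact subset of $e^+(P)$, and $gS(p,q)=S(gp,gq)$ for $g\in\Gamma$.

\begin{lemma}\label{winding}
If $e^+(P)$ has empty interior and $e^+(p)\ne e^+(q)$, then $S(p,q)$ is uncountable.
\end{lemma}

\begin{proof}
Choose coordinates with $\infty\notin e^+(P)$, and put $u=e^+(p)$ and $v=e^+(q)$. For a path $\alpha$ from $p$ to $q$ and a point $z\in\C\setminus e^+(\alpha)$, let $\theta_\alpha(z)\in\R$ be the net change in the argument of $e^+-z$ along $\alpha$. Then $\theta_\alpha$ is a continuous branch of
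\[
\arg\frac{v-z}{u-z}
\]
on the open set $\C\setminus e^+(\alpha)$.

If $z\notin e^+(P)$, then $\theta_\alpha(z)$ does not depend on $\alpha$, because $P$ is simply connected. Such points $z$ are dense. By continuity, any two of the functions $\theta_\alpha$ agree wherever both are defined. Hence they glue to a continuous branch on the union of their domains, which is $\C\setminus S(p,q)$.

There is no continuous branch on a circle $|z-u|=r$ with $0<r<|v-u|$. So each of these circles meets $S(p,q)$.
\end{proof}

\begin{lemma}\label{closing}
If $S=S(p,q)$ contains a point $b$ other than $e^+(p)$ and $e^+(q)$, then $S$ meets $\mathcal F$.
\end{lemma}

\begin{proof}
Take $g_n,a,c$ as in (G2). Choose closed round discs $B$ and $D$ centred at $c$, with $B\subset\Int D$ and $a\notin D$. We may assume that $g_nb\in\Int B$ for all $n$. If $V$ is an open neighbourhood of $b$, then $g_n(\Ch\setminus V)$ misses $D$ for large $n$. In other words,
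\begin{equation}\label{shrink}
\text{the discs } g_n^{-1}D \text{ shrink to } b.
\end{equation}
Let $U$ be the open set $\{x\in P: e^+(x)\notin B\}$.

\smallskip
\emph{Step 1. After passing to a subsequence, all the points $g_np$ lie in one path component of $U$, and all the points $g_nq$ lie in one path component of $U$.}

Fix a path $\alpha$ from $p$ to a point where $e^+=b$. For large $n$, the path $e^+\circ g_n\circ\alpha$ starts outside $D$, because $e^+(p)\ne b$, and it ends at $g_nb\in B$. Let $p_n$ be the first point of $\alpha$ with $e^+(g_np_n)\in D$. Then $e^+(g_np_n)\in\partial D$, and the initial part of $g_n\circ\alpha$ joins $g_np$ to $g_np_n$ within $U$.

By \eqref{shrink}, $e^+(p_n)\to b$. On the compact path $\alpha$, the spherical distance between $e^+$ and $e^-$ has a positive lower bound. So the points $e^-(p_n)$ eventually stay in a compact subset of $\Ch\setminus\{b\}$. Thus
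\[
e^-(g_np_n)\to a\notin D,\qquad\text{while}\qquad e^+(g_np_n)\in\partial D.
\]
Since $e$ is proper, a subsequence of $g_np_n$ converges to some $p'\in P$. We have $e^+(p')\in\partial D$, so $p'\in U$. The path component of $p'$ in $U$ is open. Along the subsequence it therefore eventually contains $g_np_n$, and hence $g_np$. Now repeat the argument for $q$, starting from this subsequence.

\smallskip
\emph{Step 2. The set $g_nS\cap B$ does not depend on $n$.}

Let $z\in B\setminus g_nS$. Since $g_nS=S(g_np,g_nq)$, there is a path from $g_np$ to $g_nq$ on which $e^+\ne z$. For any $m$, Step 1 lets us extend it at both ends, by paths in $U$, to a path from $g_mp$ to $g_mq$. We still have $e^+\ne z$ on the extended path, because $z\in B$. So $z\notin g_mS$.

\smallskip
\emph{Step 3. A fixed point.}

Put $B_n=g_n^{-1}B$ and $h_n=g_n^{-1}g_1$. Then $h_nB_1=B_n$, and Step 2 gives
\[
h_n(S\cap B_1)=S\cap B_n.
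\]
Since $b\in\Int B_1$, \eqref{shrink} shows that $B_n\subset\Int B_1$ for large $n$. For such $n$ we have $h_n\ne1$, and $h_n^jb$ lies in the compact set $S\cap B_n$ for all $j\ge1$. By (G1), these points converge as $j\to\infty$ to a fixed point $b_n\in S\cap B_n$ of $h_n$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose there is no closed orbit. By Lemma~\ref{brouwer}, $e^+(P)$ misses the dense set $\mathcal F$, so it has empty interior. The map $e^+$ is not constant, because its image is $\Gamma$-invariant. Choose $p,q$ with $e^+(p)\ne e^+(q)$. By Lemmas~\ref{winding} and~\ref{closing}, the set $S(p,q)\subset e^+(P)$ meets $\mathcal F$. This is a contradiction.
\end{proof}

\section{Infinitely many closed orbits}\label{many}

The following strengthening can also be deduced from \cite{FL} and Lemma~\ref{brouwer}. Here it follows directly from the proof above.

\begin{proposition}
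Every quasigeodesic flow on a closed hyperbolic $3$-manifold has infinitely many closed orbits.
\end{proposition}

\begin{proof}
Suppose there are only finitely many. Let $\mathcal A$ be the set of axes of those nontrivial elements of $\Gamma$ that fix a point of $e^+(P)$. By Lemma~\ref{brouwer}, each such axis has the same endpoints as a lift of a closed orbit. So $\mathcal A$ consists of lifts of finitely many closed geodesics, and each compact subset of $\HH$ meets only finitely many members of $\mathcal A$.

Since $M$ has infinitely many closed geodesics, some point of $\mathcal F$ lies outside $e^+(P)$. Its orbit is dense, so $e^+(P)$ has empty interior. By Lemma~\ref{winding}, we can run the proof of Lemma~\ref{closing} with $b$ outside the countable set $\mathcal F$. The fixed points $b_n\in e^+(P)$ found in Step 3 converge to $b$ and differ from $b$. So the axes of the $h_n$ give infinitely many members of $\mathcal A$.

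For large $n$, the map $h_n^{-1}$ sends the closed disc $\Ch\setminus\Int B_1$ into itself, so the other fixed point of $h_n$ lies in that disc. As $b_n\to b\in\Int B_1$, the endpoints of these axes stay a definite distance apart. Hence the axes all meet one compact subset of $\HH$, a contradiction.
\end{proof}

\appendix

\section{The flow space of a continuous flow}

We verify (F1) and (F2), following Calegari \cite{Ca}. Nothing here is new. We use three classical results.

\begin{itemize}
\item \emph{The Morse lemma} \cite[Ch.~3]{CDP}. A $k$-quasigeodesic $\R\to\HH$ has two distinct endpoints. Its Hausdorff distance from the geodesic joining them is bounded in terms of $k$.
\item \emph{The local-to-global principle} \cite[7.2.B]{Gr}, \cite[Ch.~3]{CDP}. For each $k$ there are $L(k)$ and $K(k)$ with the following property. If the restrictions of a path in $\HH$ to all intervals of length at most $L(k)$ are $k$-quasigeodesics, then the path is a $K(k)$-quasigeodesic.
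\item \emph{Flow boxes} \cite{Wh}; see also \cite{CO}. For a continuous flow without rest points on a $3$-manifold, each point lies in an open topological $2$-disc $\Sigma$ such that, for some $\varepsilon>0$, the flow maps $\Sigma\times(-\varepsilon,\varepsilon)$ homeomorphically onto an open set.
\end{itemize}

\subsection*{Flow time is a quasigeodesic parameter}
Compactness of $M$ gives a constant $C$ with $d(y,\phi_ty)\le C(|t|+1)$ for all $y$ and $t$. For the lower bound, write a given flowline as $\phi_t(y)=\gamma(\sigma(t))$, where $\gamma$ is a $k$-quasigeodesic and $\sigma$ is an increasing homeomorphism of $\R$. Every forward orbit in $\HH$ is unbounded. By compactness of $M$, there is therefore $T>0$ such that every point of $\HH$ is displaced by more than $2k$ at some time in $[0,T]$. Hence $\sigma(t+T)\ge\sigma(t)+1$ for all $t$, and $t\mapsto\phi_t(y)$ is a quasigeodesic. From now on flowlines are parametrized by time.

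\subsection*{The constants are uniform}
Put $k_1=1$, $k_{j+1}=\max\{K(k_j),k_j+1\}$ and $L_j=L(k_j)$. Suppose that for every $n$ some flowline is not a $k_{n+1}$-quasigeodesic. By repeated use of the local-to-global principle, that flowline contains segments $I_n\supset\dots\supset I_1$, where $I_j$ has duration at most $L_j$ and is not a $k_j$-quasigeodesic. Choose $y_n\in I_1$. Then for each $j\le n$, the path $\phi_t(y_n)$, $|t|\le L_j$, is not a $k_j$-quasigeodesic.

After translating by $\Gamma$ and passing to a subsequence, we have $y_n\to y$. The flowline through $y$ is a $k$-quasigeodesic for some $k$. Fix $j$ with $k_j\ge k+1$. For large $n$ we have $d(\phi_ty_n,\phi_ty)\le 1/2$ whenever $|t|\le L_j$. So the path $\phi_t(y_n)$, $|t|\le L_j$, is a $k_j$-quasigeodesic, a contradiction. Thus a single $k$ works for all flowlines.

\subsection*{Proof of (F1)}
By uniformity, $\R$ acts freely and properly on $\HH$. So $P$ is Hausdorff and second countable, and a sufficiently small disc $\Sigma$ through any given point meets each flowline at most once. These discs make $P$ a surface without boundary and $\HH\to P$ a locally trivial bundle with fibre $\R$. Hence $P$ is a contractible surface, that is, a plane.

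\subsection*{Proof of (F2)}
In the ball model, the segment $\phi_{[t,t+1]}(y)$ has Euclidean diameter $O(\exp(-|t|/k))$, uniformly for $y$ in a compact set. So $\phi_t$ converges locally uniformly as $t\to\pm\infty$, and $e^\pm$ are continuous. Equivariance is clear.

Let $Q$ be a compact set of pairs of distinct points of $\Ch$. All geodesics with endpoint pair in $Q$ meet one closed ball in $\HH$. By the Morse lemma, all flowlines in $e^{-1}(Q)$ meet one larger closed ball. So $e^{-1}(Q)$ is a closed subset of the image of that ball in $P$, and is compact.

\begin{thebibliography}{99}

\bibitem{Br} L.~E.~J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. \textbf{72} (1912), 37--54.

\bibitem{Ca} D.~Calegari, \emph{Universal circles for quasigeodesic flows}, Geom. Topol. \textbf{10} (2006), 2271--2298.

\bibitem{CL} D.~Calegari and I.~Loukidou, \emph{Zippers}, arXiv:2411.15610.

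\bibitem{CO} W.~C. Chewning and R.~S. Owen, \emph{Local sections of flows on manifolds}, Proc. Amer. Math. Soc. \textbf{49} (1975), 71--77.

\bibitem{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{Ei} S.~Eilenberg, \emph{Transformations continues en circonf\'erence et la topologie du plan}, Fund. Math. \textbf{26} (1936), 61--112.

\bibitem{Fr13} S.~Frankel, \emph{Quasigeodesic flows and M\"obius-like groups}, J. Differential Geom. \textbf{93} (2013), 401--429; arXiv:1112.3772.

\bibitem{Fr15} S.~Frankel, \emph{Quasigeodesic flows and sphere-filling curves}, Geom. Topol. \textbf{19} (2015), 1249--1262.

\bibitem{Fr18} S.~Frankel, \emph{Coarse hyperbolicity and closed orbits for quasigeodesic flows}, Ann. of Math. (2) \textbf{188} (2018), 1--48.

\bibitem{FL} S.~Frankel and M.~Landry, \emph{From quasigeodesic to pseudo-Anosov flows}, arXiv:2510.02217.

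\bibitem{Fk} J.~Franks, \emph{A new proof of the Brouwer plane translation theorem}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 217--226.

\bibitem{Gr} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{Kim} K.~Kim, \emph{Eclipses on zippers}, arXiv:2604.21792.

\bibitem{Le} G.~Levitt, \emph{Non-nesting actions on real trees}, Bull. London Math. Soc. \textbf{30} (1998), 46--54.

\bibitem{Wh} H.~Whitney, \emph{Cross-sections of curves in $3$-space}, Duke Math. J. \textbf{4} (1938), 222--226.

\end{thebibliography}

\end{document}
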